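\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dpl}{\partial_+}
\newcommand{\dmi}{\partial_-}

\title{(1,1) supersymmetric extensions of affine Toda theories\\
and their non-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every affine Toda theory, twisted or untwisted, is shown to be the bosonic
part of a (1,1) supersymmetric massive sigma model with positive kinetic
terms and a supersymmetric vacuum. The superpotential is real-analytic and
strictly convex, the Yukawa couplings are algebraic in the Toda exponentials,
and the number of fermions is the least possible. Among flat models with
Yukawa couplings, unbroken (2,0) supersymmetry is excluded, and no (1,0)
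extension retains any of the local higher-spin charges of the bosonic theory,
except in the sinh-Gordon case.
\end{abstract}

\section{Introduction}

Each affine Lie algebra defines a massive two-dimensional field theory with
infinitely many local conserved charges, its affine Toda theory
\cite{mop,ot}. Integrable models with fermions arise when the algebra is
replaced by a superalgebra \cite{ols,eh}, but as a rule they give up either
supersymmetry or the positivity of the kinetic terms. Supersymmetric
sinh-Gordon theory \cite{fgs} is the basic exception. This has led to the
belief, recorded in \cite{em,opf}, that a Toda theory of rank greater than
one cannot be the bosonic part of a model with $N=1$, that is (1,1),
supersymmetry.

A different approach was opened by Papadopoulos \cite{pap}, who treated Toda
theories as massive sigma models \cite{hpt,pt} and obtained (1,0) extensions
of the conformal theories and of the $A_r^{(1)}$ series. Opfermann \cite{opf}
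did the same for all affine algebras by decomposing the potentials into sums
of squares, case by case. These extensions are not unique and in general
contain massless fermions. Extensions with (1,1) supersymmetry were found
only in rank one, and we know of no later improvement on this.

The integrability of the affine extensions was left open in \cite{em,opf}.
Evans and Madsen \cite{em} showed that the conformal extensions of
\cite{pap} have no second supersymmetry beyond rank one and, for the
classical algebras, lose a current of spin three or four. They suggested
that the affine models might fail to be integrable as well. For a single
(1,1) superfield, Bercini and Trancanelli \cite{bt} found that the absence of
particle production at tree level is compatible with the sinh-Gordon
potential but not with the Bullough--Dodd potential.

This paper settles both matters at the classical level. We take the coupling
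to be real and work in the class of sigma models used in \cite{opf}, which
is described in section two. For every affine algebra we prove the
following, where $r$ is the number of Toda fields.
\begin{description}
\item[(i)] The Toda theory has a (1,1) extension with positive kinetic terms
and a unique, supersymmetric vacuum. Its superpotential is real-analytic and
strictly convex on the whole target space. Up to a constant, it is the only
superpotential that is bounded below.
\item[(ii)] This extension has $r$ Majorana fermions, all of them massive,
and no extension with a supersymmetric vacuum has fewer fermions. The Yukawa
couplings are algebraic functions of the Toda exponentials.
\item[(iii)] There is no extension with unbroken (2,0) supersymmetry, so the
amount of supersymmetry in (i) is maximal.
\item[(iv)] Unless the algebra is $A_1^{(1)}$, no local symmetry or conserved
charge of the Toda theory of spin $N$, $|N|\geq2$, survives in any (1,0)
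extension with a supersymmetric vacuum. This includes the models of
\cite{opf}.
\item[(v)] Unless the algebra is $A_1^{(1)}$, the model in (i) has no local
conserved charge at all, bosonic or fermionic, with $|N|>1$.
\end{description}
Thus the belief quoted above fails, but for affine theories it becomes true
once the extension is required to keep the higher charges. The superpotential
solves a Hamilton--Jacobi equation, and for its existence we use the
variational method developed by Moncrief, Marini and Maitra \cite{mmm} for
semi-classical oscillators. Neither the construction nor the proof of
non-integrability proceeds case by case.

Section two collects the conditions for (1,0), (1,1) and (2,0)
supersymmetry. Section three establishes (i)--(iii) and gives explicit
superpotentials. In section four we derive a property of the bosonic higher
symmetries, from which (iv) and (v) follow in section five. Section six
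contains our conclusions.

\section{Supersymmetric massive sigma models}

As in \cite{opf}, the target space is flat $\R^r$ without torsion, and the
fermions $\psi$ take values in a trivial bundle of rank $d$ with trivial
connection. A model is then specified by a smooth section $s:\R^r\to\R^d$,
and its Lagrangian is
\begin{equation}
L=\tfrac12\,\dpl\phi\cdot\dmi\phi+\tfrac i2\,\lambda\cdot\dmi\lambda
+\tfrac i2\,\psi\cdot\dpl\psi-i\,\psi\cdot\M\lambda-V ,
\label{lag}
\end{equation}
where
\begin{equation}
V=\tfrac12|s|^2,\qquad \M_{ai}=\partial s_a/\partial\phi^i .
\label{pot}
\end{equation}
Here $\partial_\pm$ are light-cone derivatives, and $\lambda$ and $\psi$ are
real fermions of opposite chirality with $r$ and $d$ components. We write
$\nabla$ for the gradient on the target space and $V''$ for the Hessian. The
action is invariant under the (1,0) supersymmetry
\begin{equation}
\delta\phi=i\epsilon\lambda,\qquad\delta\lambda=-\epsilon\,\dpl\phi,\qquad
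\delta\psi=-\epsilon s ,
\label{susy}
\end{equation}
so a vacuum is supersymmetric when $s$ vanishes there. The fermions obey
\begin{equation}
\dmi\lambda=-\M^T\psi,\qquad\dpl\psi=\M\lambda .
\label{dirac}
\end{equation}

If $d=r$ and $s=\nabla W$ for a real function $W$, then $\M=W''$ is symmetric
and (\ref{lag}) is invariant under the parity transformation
$\dpl\leftrightarrow\dmi$, $\lambda\to\psi$, $\psi\to-\lambda$. The image of
(\ref{susy}) is a supersymmetry of the opposite chirality, and (\ref{lag}) is
the usual (1,1) model with superpotential $W$. A bosonic theory therefore has
a (1,1) extension if
\begin{equation}
|\nabla W|^2=2V
\label{hj}
\end{equation}
has a smooth solution on all of $\R^r$.

In a (2,0) model \cite{hpt,pt} the second supersymmetry involves a
covariantly constant orthogonal complex structure, which here is a constant
matrix $R$ with $R^T=-R$ and $R^2=-1$, and a second section $\tilde s$. On
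shell and to lowest order in the fermions it reads
$\delta\phi=i\epsilon R\lambda$, $\delta\lambda=-\epsilon R^T\dpl\phi$,
$\delta\psi=-\epsilon\tilde s$. The terms linear in $\psi$ and in $\lambda$
in the variation of the action vanish only if
\begin{equation}
\partial\tilde s_a/\partial\phi^i=(\M R^T)_{ai},\qquad
\M^T\tilde s=R^T\nabla V .
\label{two}
\end{equation}
This supersymmetry is unbroken if $\tilde s$ vanishes at the vacuum.

\section{(1,1) supersymmetric affine Toda theories}

Let $\alpha_0,\ldots,\alpha_r\in\R^r$ be the simple roots of an affine
algebra, taken modulo the null root. They span $\R^r$, and up to scale their
only linear relation is
\begin{equation}
\sum_{I=0}^r n_I\alpha_I=0 ,
\label{rel}
\end{equation}
with coprime positive integers $n_I$. They are thus the vertices of a simplex
with the origin in its interior, and two of them are opposite only for
$A_1^{(1)}$, the sinh-Gordon theory. The Dynkin diagram, in which $I$ and $J$
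are joined when $\alpha_I\cdot\alpha_J\neq0$, is connected. With
$\phi_I=\alpha_I\cdot\phi$ and $h=\sum_In_I$ the potential is
\begin{equation}
V=\sum_In_Ie^{\phi_I}-h=\sum_In_I\left(e^{\phi_I}-1-\phi_I\right).
\label{toda}
\end{equation}
We have scaled the mass $m$ and the coupling $\beta$ to one. They are
restored by $V\to m^2\beta^{-2}V(\beta\phi)$ and
$W\to m\beta^{-2}W(\beta\phi)$. The Hessian $V''$ is positive definite
everywhere, and $V\geq\frac12(\max_I\phi_I)^2\geq c|\phi|^2$ for some $c>0$.
The only vacuum is $\phi=0$.

We begin with (i). Let $H^1$ be the Sobolev space of paths
$q:[0,\infty)\to\R^r$ for which $q$ and $\dot q$ are square integrable.
Following \cite{mmm}, we set
\begin{equation}
S[q]=\int_0^\infty\Big(\tfrac12|\dot q|^2+V(q)\Big)dt,\qquad
W(\phi)=\min_{q\in H^1,\ q(0)=\phi}S[q].
\label{W}
\end{equation}
Paths in $H^1$ tend to zero, and their supremum is controlled by the norm.
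Since $V$ is entire and vanishes to second order at the origin, $S$ is a
real-analytic function on $H^1$. It is strictly convex and bounded below by a
positive multiple of $\|q\|^2$. It therefore has a unique minimizer $q^\phi$
with $q^\phi(0)=\phi$, which is also the only solution in $H^1$ of
\begin{equation}
\ddot q=\nabla V(q)
\label{static}
\end{equation}
with this initial value. As $q^\phi$ is bounded, the second variation
\[
S''[\eta]=\int_0^\infty\big(|\dot\eta|^2+\eta\cdot V''(q^\phi)\eta\big)dt
\]
is bounded below by a positive multiple of $\|\eta\|^2$. By the analytic
implicit function theorem $q^\phi$, and hence $W$, is real-analytic in
$\phi$.

Equation (\ref{static}) shows that $\ddot q^\phi$ is square integrable, so
$\dot q^\phi\to0$ and the conserved quantity $\frac12|\dot q|^2-V(q)$
vanishes on $q^\phi$. The first variation of $S$ at $q^\phi$ is a boundary
term, which gives
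\begin{equation}
\nabla W(\phi)=-\dot q^\phi(0).
\label{grad}
\end{equation}
These two facts prove (\ref{hj}). For a non-zero vector $v$, the path
$(v\cdot\nabla)^2q^\phi$ vanishes at $t=0$ and does not contribute to the
first variation. Hence
$v\cdot W''v=S''[(v\cdot\nabla)q^\phi]>0$, and $W$ is strictly convex.

Now let $\widetilde W$ be any smooth solution of (\ref{hj}) that is bounded
below, and let $q$ solve $\dot q=-\nabla\widetilde W(q)$ with $q(0)=\phi$.
Then
\[
\int_0^T|\dot q|^2dt=\int_0^T2V(q)\,dt=\widetilde W(\phi)-\widetilde W(q(T))
\]
is bounded uniformly in $T$, so $q$ exists for all $t\geq0$ and lies in
$H^1$. Differentiating (\ref{hj}) shows that $q$ obeys (\ref{static}). Thus
$q=q^\phi$ and $\widetilde W(\phi)-\widetilde W(0)=W(\phi)$. This completes
the proof of (i).

We turn to (ii). In any extension with $s(0)=0$, equation (\ref{pot}) gives
\begin{equation}
\M(0)^T\M(0)=V''(0).
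\label{mass}
\end{equation}
Hence $d\geq r$, and $d-r$ of the fermions $\psi$ are massless. Our model has
$d=r$ and $\M(0)=\sqrt{V''(0)}$, so its fermions have exactly the Toda
masses.

To see that the couplings are algebraic we use the Lax form of
(\ref{static}). By the realization of affine algebras as twisted or
untwisted loop algebras \cite[chs.~7, 8]{kac}, there is a finite-dimensional
simple Lie algebra which contains $\C^r$ inside a Cartan subalgebra, together
with elements $E_I^\pm$ such that
\[
[v,E_I^\pm]=\pm(\alpha_I\cdot v)E_I^\pm\quad(v\in\C^r),\qquad
[E_I^+,E_J^-]=\delta_{IJ}\alpha_I .
\]
Put $E^+=\sum_IE_I^+$ and $E^-(\phi)=\sum_In_Ie^{\phi_I}E_I^-$. On solutions
of (\ref{static}) the element $\Lambda=\dot q+E^+-E^-(q)$ obeys
$\dot\Lambda=[\Lambda,E^-(q)]$, so the spectrum of $\mathrm{ad}\,\Lambda$ is
constant. Comparing $t=0$ with $t=\infty$ and using (\ref{grad}), we find
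that $s=\nabla W$ satisfies
\begin{equation}
\det\big(\mu-\mathrm{ad}(-s+E^+-E^-(\phi))\big)
=\det\big(\mu-\mathrm{ad}(E^+-E^-(0))\big)
\label{alg}
\end{equation}
identically in $\mu$. These are polynomial equations in $s$ and
$a_I=e^{\phi_I}$. For fixed complex $a_I$ their solutions $s\in\C^r$ form a
bounded set, since otherwise a limit of $s/|s|$ would be a non-zero nilpotent
element of a Cartan subalgebra. A bounded complex affine variety is finite.
So (\ref{alg}) and $\prod_Ia_I^{n_I}=1$ define a variety of dimension at most
$r$, and each component of $s$ is algebraic over $\C(a_1,\ldots,a_r)$. The
same then holds for the derivatives $\M_{ai}$, which proves (ii).

For (iii), suppose that (\ref{two}) holds with $s(0)=\tilde s(0)=0$. Then
$\nabla\frac12|\tilde s|^2=R\M^T\tilde s=\nabla V$, so that
\[
4V=(s+i\tilde s)\cdot(s-i\tilde s).
\]
Choose $v\neq0$ in $\C^r$ with $R^Tv=-iv$. By (\ref{two}), $v\cdot\nabla$
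annihilates the second factor, and this factor vanishes at the origin. Hence
$(v\cdot\nabla)^kV(0)=0$ for all $k$, which means that
$\sum_In_Ie^{z\alpha_I\cdot v}=h$ for all $z\in\C$. Distinct exponentials are
linearly independent and the $n_I$ are positive, so every $\alpha_I\cdot v$
vanishes. This contradicts $v\neq0$.

For $A_r^{(1)}$, with $\alpha_I^2=2$ and $h=r+1$, the superpotential can be
expressed through the multi-soliton solutions of Hollowood \cite{hol}. Let
$\omega=e^{2\pi i/h}$, $m_a=2\sin(\pi a/h)$ and
\begin{equation}
\tau_I(z)=\sum_{P\subset\{1,\ldots,r\}}\ \prod_{a\in P}\omega^{Ia}z_a
\prod_{\substack{a,b\in P\\ a<b}}
\frac{\sin^2\frac{\pi(a-b)}{2h}}{\sin^2\frac{\pi(a+b)}{2h}} .
\end{equation}
The static case of his result is that, along $z_a(t)=z_ae^{-m_at}$,
\[
\tau_I\ddot\tau_I-\dot\tau_I^2=\tau_I^2-\tau_{I-1}\tau_{I+1},
\]
with indices modulo $h$. We impose $z_{h-a}=\bar z_a$, which makes the
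$\tau_I$ real, and let $\Omega$ be the set of those $z$ for which all
$\tau_I(z(t))$ are positive for $t\geq0$. Then
\begin{equation}
\phi=-\sum_I\alpha_I\log\tau_I(z),\qquad
W=-2\sum_{I,a}m_az_a\frac{\partial\log\tau_I}{\partial z_a},\qquad
z\in\Omega .
\label{tau}
\end{equation}
Indeed, let $q(t)$ be the first expression evaluated at $z(t)$. The bilinear
equation becomes
\begin{equation}
\frac{d^2}{dt^2}\log\tau_I=1-e^{\alpha_I\cdot q},
\label{logtau}
\end{equation}
so $q$ is a decaying solution of (\ref{static}) and therefore a minimizer.
Integrating (\ref{logtau}) in $W=\int_0^\infty2V\,dt$ gives the second
expression.

Every $\phi$ is reached in this way. The map $z\mapsto\phi$ is invertible
near the origin, so $q^\phi(t)$ has the above form for large $t$. As $t$
decreases to zero, (\ref{logtau}) keeps each $\log\tau_I$ bounded, so no
$\tau_I$ can vanish. Formulae of the same kind as (\ref{tau}) are known for
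the K\"ahler potentials defined by Nahm's equations on a half-line
\cite{bie}.

As an example we take $A_2^{(1)}$, where the answer is elementary. Put
$y_I=e^{\phi_I/3}$, $\sigma=y_0+y_1+y_2$ and $w=\sum_Iy_I\alpha_I$. Then
\begin{equation}
W=2\left(e^{\phi_0/3}+e^{\phi_1/3}+e^{\phi_2/3}\right)^{3/2}-6\sqrt3 .
\label{a2}
\end{equation}
This function is bounded below, its gradient is $\sqrt\sigma\,w$, and since
$y_0y_1y_2=1$,
\[
|\nabla W|^2=2\sigma\Big(\sum_Iy_I^2-\sum_{I<J}y_Iy_J\Big)
=2\Big(\sum_Iy_I^3-3y_0y_1y_2\Big)=2V .
\]
The fermion mass matrix is
\begin{equation}
\M=\frac{\sqrt\sigma}{3}\sum_Iy_I\alpha_I\alpha_I^T
+\frac{ww^T}{6\sqrt\sigma},\qquad
\M|_{\phi=0}=\begin{pmatrix}\sqrt3&0\\0&\sqrt3\end{pmatrix}.
\end{equation}
The same calculation with $y_0$ replaced by zero shows that
$2(e^{\phi_1/3}+e^{\phi_2/3})^{3/2}$ is a (1,1) superpotential for the
conformal $A_2$ theory. This limiting expression is familiar from the mass
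formula for extremal Kaluza--Klein dyons \cite{ras}.

\section{Higher symmetries of the bosonic theories}

In this section we show that a single higher symmetry of an affine Toda
theory determines the exponentials in its potential.

Let $\cR$ be the algebra of local functions. These are smooth in $\phi$ and
polynomial in the $\dpl^k\phi$ and $\dmi^k\phi$, $k\geq1$, and mixed
derivatives are eliminated by $\dpl\dmi\phi=-\nabla V$. The algebra is graded
by Lorentz spin, with $\partial_\pm$ of spin $\pm1$. Let $\cR_+$ consist of
the functions which contain no $\dmi^k\phi$, $k\geq1$, and let
$\cP\subset\cR_+$ consist of the polynomials in $u=\dpl\phi$, $\dpl u,\ldots$
with constant coefficients. If $G\in\cR$ depends on $\dmi^k\phi$, with
$k\geq0$ maximal, then $\dmi G$ depends on $\dmi^{k+1}\phi$. This observation
and its mirror image give
\begin{equation}
\dmi G\in\cR_+\ \Rightarrow\ G\in\cP,\qquad\quad
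\dpl G=0,\ \ \mathrm{spin}\,G>0\ \Rightarrow\ G=0 .
\label{facts}
\end{equation}

A higher symmetry is a variation $\delta\phi=X\neq0$, with components in
$\cR$ of spin $N$, $|N|\geq2$, such that
\begin{equation}
\dpl\dmi X=-V''X .
\label{sym}
\end{equation}
Each of the higher Toda charges generates one. We fix such an $X$, and by
parity we may take $N\geq2$. Let $\cB$ be the space of smooth functions
$F(\phi)$ which are conserved densities of the flow $X$, in the sense that
\begin{equation}
X\cdot\nabla F=\dpl\Theta
\label{dens}
\end{equation}
for some $\Theta\in\cR_+$ of spin $N-1$. We shall prove that
\begin{equation}
\cB=\mathrm{span}\{1,e^{\phi_0},\ldots,e^{\phi_r}\}.
\label{B}
\end{equation}

First, the components of $X$ lie in $\cP$. Suppose that $X$ depends on
$\dmi^k\phi$, with $k\geq0$ maximal. The coefficient of $\dmi^{k+1}\phi$ in
(\ref{sym}) shows that $\dpl$ annihilates $\partial X/\partial(\dmi^k\phi)$.
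This matrix has spin $N+k>0$, so it vanishes by (\ref{facts}), a
contradiction.

Write $u_I=\alpha_I\cdot u$ and $\nabla_I=\alpha_I\cdot\nabla$, and define
derivations $D_I$ of $\cR_+$ by
\[
D_I\phi=0,\qquad D_I\dpl^ku=\alpha_I\,e^{-\phi_I}\dpl^ke^{\phi_I}.
\]
These are the generators of the characteristic algebra of \cite{sy}, or the
classical screening operators of \cite{ff}. They preserve $\cP$ and lower the
spin by one. On $\cR_+$ the operator $\nabla$ commutes with $D_I$ and $\dpl$,
and
\begin{equation}
D_I\dpl=(\dpl+u_I)D_I+\nabla_I ,
\label{comm}
\end{equation}
as one checks on the generators. On $\cP$ we have
$\dmi=-\sum_In_Ie^{\phi_I}D_I$, so (\ref{sym}) is equivalent to
$(\dpl+u_I)D_IX=\alpha_I(\alpha_I\cdot X)$ for all $I$. For $c\neq0$ the
operator $\dpl+cu_I$ is injective on $\cP$, as is seen from the terms with
the greatest number of factors. Hence $D_IX$ is parallel to $\alpha_I$, and
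there are $Y_I\in\cP$ of spin $N-1$ with
\begin{equation}
D_IX=\alpha_IY_I,\qquad(\dpl+u_I)Y_I=\alpha_I\cdot X .
\label{Y}
\end{equation}
The second equation says that $e^{\phi_I}\in\cB$, with
$\Theta=e^{\phi_I}Y_I$. Applying $D_J$ to it we obtain
\begin{equation}
(\dpl+u_I+u_J)D_JY_I=(\alpha_I\cdot\alpha_J)(Y_J-Y_I),
\label{DY}
\end{equation}
and in particular $D_IY_I=0$.

Now let $F$ and $\Theta$ obey (\ref{dens}), fix $I$, and put
$Z=\Theta-FY_I$. We claim that for all $k\geq0$
\begin{equation}
\big(\dpl+(k+1)u_I\big)D_I^{k+1}Z
+(k+1)\big(\nabla_I+\tfrac k2\alpha_I^2\big)D_I^kZ=0 .
\label{rec}
\end{equation}
The case $k=0$ results from applying $D_I$ to (\ref{dens}) and using
(\ref{comm}), (\ref{Y}) and $D_IY_I=0$. Each further application of $D_I$
raises $k$ by one, because $D_Iu_I=\alpha_I^2$. (A recursion of this type
underlies the appearance of Cartan matrices in \cite{sy}.) Since $Z$ has spin
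$N-1$, we have $D_I^NZ=0$. Descending through (\ref{rec}) from $k=N-1$ to
$k=0$ we find $p_I(\nabla)Z=0$, that is,
\begin{equation}
p_I(\nabla)\Theta=\big(p_I(\nabla)F\big)Y_I,\qquad
p_I(\xi)=\prod_{k=0}^{N-1}\big(\alpha_I\cdot\xi+\tfrac k2\alpha_I^2\big).
\label{p}
\end{equation}

Next we show that \emph{the $r$ components of $X-uY_I$ are linearly
independent over $\R$}. Suppose that
\begin{equation}
\eta\cdot X=(\eta\cdot u)Y_I
\label{eta}
\end{equation}
for some $\eta\neq0$, and let $\Gamma$ be the set of nodes $K$ with
$Y_K=Y_I$. For every real $t$ the pair $F=e^{(\alpha_I+t\eta)\cdot\phi}$,
$\Theta=FY_I$ obeys (\ref{dens}). If $J\notin\Gamma$, equation (\ref{p}) for
the node $J$ gives $p_J(\alpha_I+t\eta)=0$ for all $t$, and so
$\alpha_J\cdot\eta=0$. Applying $D_J$ to (\ref{eta}) then yields $D_JY_I=0$,
and (\ref{DY}) gives $\alpha_K\cdot\alpha_J=0$ for all $K\in\Gamma$. As the
Dynkin diagram is connected, $\Gamma$ contains every node. Summing the second
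equation in (\ref{Y}) over the nodes with the weights (\ref{rel}) now gives
$\dpl Y_I=0$. By (\ref{facts}) all the $Y_K$ vanish, and then $X=0$ by
(\ref{Y}), a contradiction.

To finish, let $F\in\cB$ and $G=p_I(\nabla)F$. By (\ref{dens}) and (\ref{p})
we have $X\cdot\nabla G=\dpl(GY_I)$, which by (\ref{Y}) is the same as
\[
(\nabla G-\alpha_IG)\cdot(X-uY_I)=0 .
\]
The independence just proved, applied at each value of $\phi$, gives
$G=c_Ie^{\phi_I}$ with $c_I$ constant. The special case $F=e^{\phi_J}$ shows
that $p_I(\alpha_J)=0$ for $J\neq I$, while $p_I(\alpha_I)>0$. Therefore
\[
F_0=F-\sum_Ic_Ie^{\phi_I}/p_I(\alpha_I)
\]
is annihilated by every $p_I(\nabla)$. As a polynomial in $\nabla_I$, this
operator has simple, non-positive roots. So $F_0$ is a finite sum of joint
eigenfunctions of the $\nabla_I$ with non-positive eigenvalues. Since
$\sum_In_I\nabla_I=0$, all these eigenvalues vanish and $F_0$ is constant.
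This proves (\ref{B}).

\section{Non-integrability of the supersymmetric theories}

We now consider any model (\ref{lag}) with the potential (\ref{toda}). Local
functions may in addition be polynomial in the $\dpl^k\lambda$ and
$\dmi^k\psi$, $k\geq0$, where $\lambda$ and $\psi$ have spin $\frac12$ and
$-\frac12$. A symmetry is an even or odd derivation $\delta$ of the local
functions which commutes with $\partial_\pm$. By Noether's theorem a
non-trivial local conserved charge generates a non-zero symmetry of the same
spin. The factors of $i$ in (\ref{lag}) can be absorbed into the fermions, so
it is enough to consider symmetries with real coefficients.

Suppose that a higher symmetry $X$ of the Toda theory survives. By this we
mean that the model has an even symmetry with $\delta\phi=X$ when the
fermions vanish, as it does if the corresponding charge can be completed by
fermionic terms. We may take $\delta$ homogeneous of spin $N$, and we first
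assume $N\geq2$. To linear order in the fermions
\[
\delta\lambda=A\lambda+B\psi,\qquad\delta\psi=C\lambda+H\psi ,
\]
where $A=\sum_kA_k\dpl^k$ and $C=\sum_kC_k\dpl^k$, while $B$ and $H$ are
differential operators in $\dmi$. All coefficients are matrices over $\cR$.
To this order $\phi$ obeys the bosonic Toda equation, and the variation of
(\ref{dirac}) is
\begin{align}
\dmi(A\lambda+B\psi)+(\delta\M)^T\psi+\M^T(C\lambda+H\psi)&=0,\label{v1}\\
\dpl(C\lambda+H\psi)-(\delta\M)\lambda-\M(A\lambda+B\psi)&=0,\label{v2}
\end{align}
with $\delta\M=(X\cdot\nabla)\M$. Mixed derivatives are removed by
\begin{equation}
\dmi\dpl^k\lambda=-(\dpl^k\M^T)\psi+\ldots,\qquad
\dpl\dmi^k\psi=(\dmi^k\M)\lambda+\ldots
\label{mixed}
\end{equation}
The terms omitted from the first equation contain $\dpl^j\lambda$, $j<k$,
with coefficients in $\cR_+$. Those omitted from the second contain
$\dmi^j\psi$, $j<k$.

If $B\neq0$, the highest derivative of $\psi$ in $\dmi(B\psi)$ can cancel in
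(\ref{v1}) only if $H$ has greater order than $B$. If $H\neq0$ has order $l$,
the coefficient of $\dmi^l\psi$ in (\ref{v2}) is therefore $\dpl H_l$. But
$H_l$ has spin $N+l>0$, and so vanishes by (\ref{facts}). Hence $B=H=0$.

The coefficients of $\dpl^k\lambda$ in (\ref{v2}) now give
\begin{equation}
C_k=\sum_{j>k}(-\dpl)^{j-k-1}(\M A_j),\qquad
\delta\M^T=-A^\dagger\M^T ,
\label{C}
\end{equation}
where $A^\dagger=\sum_k(-\dpl)^k\circ A_k^T$ is the formal adjoint. The
coefficient of $\psi$ in (\ref{v1}) gives $\delta\M^T=A\M^T$. By
(\ref{mixed}) and (\ref{C}), the coefficient of $\dpl^k\lambda$ in (\ref{v1})
expresses $\dmi A_k$ through elements of $\cR_+$, the $A_j$ with $j>k$, and
their $\dpl$ derivatives. Descending induction and (\ref{facts}) show that
all the $A_k$ have entries in $\cP$.

The rows of $\M$ thus belong to the space $U$ of smooth vector-valued
functions $f(\phi)$ which obey
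\begin{equation}
(X\cdot\nabla)f=Af=-A^\dagger f .
\label{U}
\end{equation}
Since $X$ and $A$ contain no undifferentiated $\phi$, this space is invariant
under translations of $\phi$ and under $\nabla$. For $f,g\in U$ the
expression $(X\cdot\nabla)(f\cdot g)=Af\cdot g-f\cdot A^\dagger g$ is a total
$\dpl$ derivative. By (\ref{B}),
\begin{equation}
f\cdot g\in\mathrm{span}\{1,e^{\phi_0},\ldots,e^{\phi_r}\}
\qquad\text{for all }f,g\in U .
\label{key}
\end{equation}

It follows that $U$ is finite-dimensional. By translation invariance, the
values of the elements of $U$ fill the same vector space at every point.
Choose $g_1,\ldots,g_l\in U$ whose values at the origin form a basis of it.
If all the $f\cdot g_k$ vanish identically, then $f$ vanishes near the
origin, and hence everywhere, because $f\cdot f$ is analytic by (\ref{key}).
So $f\mapsto(f\cdot g_k)$ embeds $U$ in $\cB^l$.

The complexification of $U$ is therefore spanned by joint generalized
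eigenfunctions of $\nabla$. These have the form $P(\phi)e^{\gamma\cdot\phi}$,
with $P$ a vector of polynomials and $\gamma\in\C^r$. Applying (\ref{key}) to
such a function and its complex conjugate, we find that $P$ is constant and
\begin{equation}
2\,\mathrm{Re}\,\gamma\in\{0,\alpha_0,\ldots,\alpha_r\}.
\label{re}
\end{equation}

So far we have used no property of $\M$ other than smoothness. The system
(\ref{dirac}) is unchanged under $\dpl\leftrightarrow\dmi$,
$\lambda\leftrightarrow\psi$, $\M\to-\M^T$, so for $N\leq-2$ the same
argument applies to the columns of $\M$. In either case the entries of $\M$
are finite sums of exponentials which obey (\ref{re}). Integrating,
\begin{equation}
s=\ell(\phi)+b(\phi)+\sum_Ie^{\phi_I/2}\,b_I(\phi),
\label{s}
\end{equation}
where $\ell$ is linear, and $b$ and the $b_I$ are real-valued finite sums of
exponentials with purely imaginary exponents. In $|s|^2=2V$ we compare the
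terms which have a purely imaginary exponent and no polynomial factor. This
gives
\begin{equation}
|b|^2+2\sum_{\substack{I<J\\ \alpha_I+\alpha_J=0}}b_I\cdot b_J=-2h .
\label{contra}
\end{equation}
Unless the algebra is $A_1^{(1)}$ the sum is empty, and (\ref{contra}) is
impossible. This proves (iv).

For $N\geq2$ the argument gives somewhat more. Since $\alpha_I$ is a vertex
of the simplex, the terms in $|s|^2=2V$ whose exponent has real part
$\alpha_I$ yield $|b_I|^2=2n_I$. The rows of $\M$ are gradients, so the
complexification of $U$ contains a function $\gamma_Ie^{\gamma_I\cdot\phi}$
with $2\,\mathrm{Re}\,\gamma_I=\alpha_I$. If the nodes $I$ and $J$ are
joined, then $\gamma_I\cdot\gamma_J$ and $\gamma_I\cdot\bar\gamma_J$ cannot
both vanish, as their sum has real part $\frac12\alpha_I\cdot\alpha_J$. By
(\ref{key}), the midpoint $\frac12(\alpha_I+\alpha_J)$ is then a vertex or
zero, which again forces $A_1^{(1)}$. This reasoning does not involve the
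constant in $V$. The symmetries of positive spin are therefore lost even if
that constant is raised and supersymmetry is spontaneously broken.

For $A_1^{(1)}$ and $N\geq2$ the elements of $U$ are scalars, and (\ref{key})
leaves only the exponents $\pm\alpha_1/2$. Then $\ell=0$, the vectors $b$,
$b_0$, $b_1$ are constant, and (\ref{contra}) reads
$|b|^2+|b_0+b_1|^2=0$. Hence $s=2b_1\sinh(\phi_1/2)$. This is the integrable
(1,1) sinh-Gordon model \cite{fgs}, together with $d-1$ decoupled fermions.

It remains to prove (v), which also concerns charges with no bosonic
counterpart. We show that \emph{if $s$ is real-analytic and the algebra is
not $A_1^{(1)}$, there is no non-trivial local conserved charge of spin
$N>1$}. For the (1,1) model, parity then disposes of $N<-1$.

Let $\delta\neq0$ be generated by such a charge. We expand $\delta\phi$,
$\delta\lambda$ and $\delta\psi$ in powers of the fields about the vacuum,
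and let $k$ be the lowest degree that occurs. All three have positive spin,
so $k\geq1$. The terms of degree $k$ form a symmetry $\delta_k$ of the
linearized equations. The components $\delta_k\phi$ and $\delta_k\lambda$
cannot both vanish. Otherwise $\dpl\delta_k\psi=0$, and then $\delta_k\psi=0$
by the argument that gave (\ref{facts}).

By (\ref{mass}), both $\delta_k\phi$ and $\delta_k\lambda$ obey the
Klein--Gordon equation with the positive definite mass matrix $V''(0)$. A
local function of degree $k$ is determined by its values on $k$-tuples of
plane waves. For $k\geq2$ the total momentum of a generic $k$-tuple lies on
none of the massive shells, so both components would vanish. Hence $k=1$.

Counting spins, we find that the linear terms for even and for odd $\delta$
are respectively
\begin{align*}
\delta_1\phi&=T\,\dpl^N\phi,&\delta_1\lambda&=T'\,\dpl^N\lambda,\\
\delta_1\phi&=T\,\dpl^{N-1/2}\lambda,&\delta_1\lambda&=T'\,\dpl^{N+1/2}\phi,
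\end{align*}
with real matrices $T$ and $T'$, not both zero. Since $\delta$ comes from a
charge, $\delta_1$ preserves the free symplectic form, which for the massive
modes is $\int dx^+(d\phi\cdot\dpl d\phi+d\lambda\cdot d\lambda)$ up to signs
and an overall factor. This requires $T'^{\,T}=\pm T'$ in the even case and
$T'=\pm T^T$ in the odd case.

In the odd case $\delta^2$ is an even symmetry of spin $2N\geq3$ with
$\delta^2\phi=\pm TT^T\dpl^{2N}\phi+\ldots$. Its bosonic part is a non-zero
higher symmetry of the Toda theory, contrary to (iv). In the even case (iv)
gives $T=0$. The commutator of $\delta$ with the supersymmetry (\ref{susy})
is then an odd symmetry, whose square acts on $\phi$ as
$\pm T'T'^{\,T}\dpl^{2N+1}\phi+\ldots$. This again contradicts (iv), and (v)
is proved.

\section{Concluding remarks}

We have shown that each affine Toda theory has a distinguished (1,1)
supersymmetric extension, with no massless fermions and with the largest
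amount of unbroken supersymmetry available in the class (\ref{lag}). For this
extension the bundle and the section, whose geometric meaning was asked for
in \cite{opf}, have a simple description. The bundle is the tangent bundle of
the target space, and the section is the gradient of the least energy of a
static Toda field on a half-line with a prescribed boundary value. As
(\ref{a2}) shows, the section need not be a finite sum of exponentials, which
is the form used in the earlier constructions.

We have also answered, in the negative, the question of \cite{em,opf} whether
the supersymmetric extensions inherit the local charges of the bosonic
theories. The obstruction is already present in the linear equations for the
fermions in a Toda background, and only sinh-Gordon theory escapes it.

Our results are classical and concern local charges. They say nothing about
non-local charges or about quantum integrability at special values of the
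coupling. It would also be of interest to allow a non-trivial connection on
the fermion bundle, which introduces derivative and four-fermion couplings
and is not covered by section five.

\end{document}
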